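\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\O}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Antiampleness of the Frobenius cokernel and adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mallory's theorem that the Frobenius cokernel $\B_X$ of a smooth projective variety $X$ is not antiample when $X$ contains a smooth subvariety $Z$, with $0<\dim Z<\dim X$, on which $(\det N_{Z/X})^{1-p}$ is effective. Earlier proofs study the Frobenius neighborhood of $Z$ through truncated symmetric powers of the conormal bundle. We instead restrict sections of $\omega_X^{1-p}$ to $Z$ and take their Frobenius trace there. The same argument applies to certain singular subvarieties, which need not have a normal bundle.
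\end{abstract}

\section{Introduction}

Fix a smooth projective variety $X$ in characteristic $p>0$, with absolute Frobenius $F$. The Frobenius cokernel $\B_X:=F_*\O_X/\O_X$ is a vector bundle, and positivity of its dual constrains $X$ much as positivity of the tangent bundle does. Carvajal-Rojas and Patakfalvi \cite{CRP} began the study of varieties with $\B_X^\vee$ ample: these are Fano, and they include projective spaces and most quadrics. To determine the three-dimensional ones, Mallory proved the following criterion \cite[Theorems~1.1 and~3.1]{Mallory}.

\begin{thm}[Theorem~\ref{main}]
Suppose that $Z\subsetneq X$ is a smooth subvariety of positive dimension and that $(\det N_{Z/X})^{1-p}$ has a nonzero global section. Then $\B_X^\vee$ is not ample.
\end{thm}

Write $I$ for the ideal sheaf of $Z$. The proof in \cite{Mallory} has four steps:
\begin{enumerate}
\item embed $F_*(I/I^{[p]})$ in $\B_X|_Z$;
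\item filter $I/I^{[p]}$, with truncated symmetric powers of $I/I^2$ as graded pieces;
\item identify the last piece with $(\det I/I^2)^{p-1}$;
\item check that the relevant cokernels are locally free, dualize, and apply duality for Frobenius.
\end{enumerate}
The simplest later proof that we know is due to Cheng and \"Ozavc{\i} \cite[\S\S2.1--2.5]{CO}. They quote the first three steps from \cite{Mallory}, and replace the fourth by a direct appeal to the fact that an antiample bundle has no sections.

In this note, we remove steps (1)--(3), along with the local freeness checks in (4). We use the usual description of $\B_X^\vee$ as the kernel of the Frobenius trace $\tau_X:F_*\omega_X^{1-p}\to\O_X$. By adjunction, a section $s$ of $(\det N_{Z/X})^{1-p}$ is a map $\omega_X^{1-p}|_Z\to\omega_Z^{1-p}$, so there is a composite
\[
\B_X^\vee|_Z\xrightarrow{\ \text{restrict}\ }F_*(\omega_X^{1-p}|_Z)\xrightarrow{\ F_*s\ }F_*\omega_Z^{1-p}\xrightarrow{\ \tau_Z\ }\O_Z.
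\]
If $s\neq0$, each arrow is generically surjective, and this rules out ampleness. Only the first arrow needs an argument, which uses a single function vanishing on $Z$, whatever the codimension. No thickening of $Z$ appears, and no change of coordinates has to be checked.

\begin{rem}
The bundle $F_*(\omega_X^{1-p}|_Z)$ is isomorphic, by duality, to the quotient that Mallory reaches in \cite[Corollary~3.5]{Mallory}. Our contribution is to reach it by restriction of sections. When $Z$ is a point, our Lemma~\ref{restrict} amounts to the surjectivity of $F^*\B_X^\vee\to\omega_X^{1-p}$, which is how \cite{CRP} shows that $X$ is Fano. Viewing sections of $\omega^{1-p}$ as functionals on $F_*\O$ is the basic technique of Frobenius splitting, due to Mehta and Ramanathan \cite{MR}.
\end{rem}

\section{Preliminaries}

Everything in this section is standard. Varieties are integral, and subvarieties are closed. The ground field $k$ has characteristic $p>0$ and is $F$-finite, that is, $[k:k^p]<\infty$. It need not be perfect.

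\begin{rem}
We have made explicit two conventions that are implicit in the statement of \cite[Theorem~3.1]{Mallory}. First, $F$-finiteness, which is assumed in \cite[\S2.4]{Mallory}, is needed for $\B_X$ to have finite rank, and hence for ampleness to make sense. (Over other fields one can ask about $X_{\bar k}$, and the hypothesis on $Z$ survives this base change.) Second, $Z=X$ must be excluded, as $X=\PP^n$ shows.
\end{rem}

\subsection{The Frobenius trace}\label{trace}

For a sheaf of modules $M$, we identify sections of $F_*M$ with sections of $M$, so that a function $a$ acts on $F_*M$ as multiplication by $a^p$. Products written by juxtaposition are always taken in $M$.

Let $Y$ be a smooth variety. By Kunz's theorem \cite{Kunz}, $F_*\O_Y$ is locally free of finite rank. Duality for $F$ gives a nonzero $\O_Y$-linear map
\[
\tau_Y:F_*\omega_Y^{1-p}\to\O_Y,\qquad \tau_Y(a^p\theta)=a\,\tau_Y(\theta),
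\]
called the Frobenius trace, which induces an isomorphism
\begin{equation}\label{duality}
F_*\omega_Y^{1-p}\xrightarrow{\ \sim\ }(F_*\O_Y)^\vee,\qquad \theta\mapsto\bigl(a\mapsto\tau_Y(a\theta)\bigr);
\end{equation}
see \cite[\S1.3]{BK}.\footnote{That reference takes $k$ algebraically closed. For $F$-finite $k$, the $F_*k$-vector space $\Hom_k(F_*k,k)$ is one-dimensional, so $F^!k\cong k$. Since $F$ commutes with $Y\to\Spec k$, it follows that $F^!\omega_Y\cong\omega_Y$. Then \eqref{duality} is duality for a finite morphism \cite[III.6]{RD}, twisted by $\omega_Y^{-1}$. This argument applies equally to a Gorenstein projective variety and its dualizing sheaf.}
Since $\B_Y^\vee$ consists of the functionals on $F_*\O_Y$ that kill $1$, this identifies
\[
\B_Y^\vee=\ker\tau_Y\subset F_*\omega_Y^{1-p}.
\]

\subsection{Ample vector bundles}

A vector bundle $E$ on a projective variety is ample if, for each coherent sheaf $G$, the sheaf $\Sym^mE\otimes G$ is globally generated for $m\gg0$. Ampleness is preserved by restriction to a subvariety, and more generally by finite pullback \cite{Hartshorne}. Both earlier proofs end with the next fact, and so does ours.

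\begin{lem}\label{nomaps}
An ample vector bundle $E$ on a projective variety $Z$ of positive dimension admits no nonzero map to $\O_Z$.
\end{lem}

\begin{proof}
Let $J\neq0$ be the ideal sheaf of a closed point. A nonzero map $E\to\O_Z$ is generically surjective, and hence so is $\Sym^mE\otimes J\to J$. The source is globally generated for large $m$, so $H^0(Z,J)\neq0$. But $H^0(Z,J)$ is a proper ideal of the field $H^0(Z,\O_Z)$.
\end{proof}

\section{The obstruction to ampleness via adjunction}

We now prove Mallory's criterion.

\begin{thm}\label{main}
Suppose that $X$ is a smooth projective variety, that $Z\subsetneq X$ is a smooth subvariety of positive dimension, and that $(\det N_{Z/X})^{1-p}$ has a nonzero global section. Then $\B_X^\vee$ is not ample.
\end{thm}

For any subvariety $Z$, restricting sections of $\omega_X^{1-p}$ to $Z$ maps $\B_X^\vee\subset F_*\omega_X^{1-p}$ to the $\O_Z$-module $F_*(\omega_X^{1-p}|_Z)$. We thus have an $\O_Z$-linear map
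\[
\rho:\B_X^\vee|_Z\to F_*(\omega_X^{1-p}|_Z).
\]
The point of the following lemma is that the trace of a section can be made zero without changing its values on $Z$.

\begin{lem}\label{restrict}
For every subvariety $Z\subsetneq X$, the map $\rho$ is surjective at the generic point of $Z$.
\end{lem}

\begin{proof}
Let $(R,\m)$ be the local ring of $X$ at that point, and $L$ the stalk of $\omega_X^{1-p}$. We must show that every class in $L/\m L$ has a representative of trace zero.

As $Z\neq X$, we can choose $x\in\m\smallsetminus\m^2$. Since $\m\cdot F_*R\subset F_*(\m^2)$, Nakayama's lemma shows that $x$ belongs to a basis of the free $R$-module $F_*R$. Some functional therefore sends $x$ to $1$, and by \eqref{duality} there is $\eta\in L$ with $\tau_X(x\eta)=1$. Now for any $\theta\in L$, the element
\[
\theta-\tau_X(\theta)^p\,x\eta
\]
is congruent to $\theta$ modulo $\m L$, and its trace is $\tau_X(\theta)-\tau_X(\theta)\,\tau_X(x\eta)=0$.
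\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s$ be a nonzero section of $(\det N_{Z/X})^{1-p}$. By the adjunction formula $\omega_Z\cong\omega_X|_Z\otimes\det N_{Z/X}$, multiplication by $s$ is a nonzero map of line bundles $\omega_X^{1-p}|_Z\to\omega_Z^{1-p}$. Consider
\[
\B_X^\vee|_Z\xrightarrow{\ \rho\ }F_*(\omega_X^{1-p}|_Z)\xrightarrow{\ F_*s\ }F_*\omega_Z^{1-p}\xrightarrow{\ \tau_Z\ }\O_Z.
\]
At the generic point of $Z$, the first map is surjective by Lemma~\ref{restrict}, the second is bijective, and the third is a nonzero linear functional. So the composite is nonzero. By Lemma~\ref{nomaps}, $\B_X^\vee|_Z$ is not ample, and hence neither is $\B_X^\vee$.
\end{proof}

The applications to Fano threefolds and complete intersections in \cite{Mallory} rest on the case $r=1$ of the following consequence; compare \cite[Corollary~3.6]{Mallory}.

\begin{cor}
Suppose that $Z\subsetneq X$ is isomorphic to $\PP^r$ with $r\geq1$, and that $-K_X\cdot\ell\leq r+1$ for a line $\ell\subset Z$. Then $\B_X^\vee$ is not ample.
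\end{cor}

\begin{proof}
Adjunction gives $\det N_{Z/X}\cong\O_{\PP^r}(d)$ with $d=-K_X\cdot\ell-(r+1)\leq0$, so Theorem~\ref{main} applies.
\end{proof}

\begin{rem}
For $k$ algebraically closed and $Z$ smooth, Lemma~\ref{restrict} can also be read off from the Leibniz rule. The bundle $\B_X^\vee\otimes\omega_X\subset F_*\omega_X$ is the sheaf of exact top forms \cite[\S2]{CRP}. In local coordinates $t_1,\dots,t_n$ with $t_1|_Z=0$, we have
\[
d(t_1g\,dt_2\wedge\dots\wedge dt_n)=\Bigl(g+t_1\frac{\partial g}{\partial t_1}\Bigr)dt_1\wedge\dots\wedge dt_n,
\]
so every local section of $\omega_X|_Z$ comes from an exact form.
\end{rem}

\begin{rem}
The version of the theorem for $F^e$, mentioned in the introduction of \cite{Mallory}, has the same proof with $p^e$ in place of $p$.
\end{rem}

\section{Singular subvarieties}

Lemma~\ref{restrict} asks nothing of the singularities of $Z$, and the normal bundle entered only as the difference of two canonical bundles. The proof therefore gives a little more.

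\begin{prop}
Let $X$ be a smooth projective variety and $Z$ a Gorenstein projective variety with $0<\dim Z<\dim X$. Let $f:Z\to X$ be finite and birational onto its image. If $(\omega_Z\otimes f^*\omega_X^{-1})^{1-p}$ has a nonzero section $s$, then $\B_X^\vee$ is not ample.
\end{prop}

\begin{proof}
Since $f$ commutes with Frobenius, pulling back sections defines a map $f^*\B_X^\vee\to F_*(f^*\omega_X^{1-p})$. The varieties $Z$ and $f(Z)$ have the same function field, so this map is generically surjective by Lemma~\ref{restrict} for $f(Z)$. The trace $\tau_Z$ exists and is nonzero, by the footnote in \S\ref{trace}. Composing with $F_*s$ and $\tau_Z$ gives a nonzero map $f^*\B_X^\vee\to\O_Z$. By Lemma~\ref{nomaps}, $f^*\B_X^\vee$ is not ample. As $f$ is finite, neither is $\B_X^\vee$.
\end{proof}

Taking $f$ to be an inclusion gives the criterion for local complete intersection subvarieties, which is noted in \cite[\S2.5]{CO}. In general, $f(Z)$ need not be a local complete intersection.

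\begin{thebibliography}{Har66b}

\bibitem[BK05]{BK}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics 231, Birkh\"auser, 2005.

\bibitem[CRP25]{CRP}
J.~Carvajal-Rojas and Zs.~Patakfalvi, \emph{Varieties with ample Frobenius-trace kernel}, Ann. H. Lebesgue \textbf{8} (2025), 721--767.

\bibitem[C\"O26]{CO}
R.~Cheng and E.~A.~\"Ozavc{\i}, \emph{Frobenius--Tschirnhausen ampleness}, arXiv:2608.11304, 2026.

\bibitem[Har66a]{Hartshorne}
R.~Hartshorne, \emph{Ample vector bundles}, Publ. Math. IH\'ES \textbf{29} (1966), 63--94.

\bibitem[Har66b]{RD}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Mathematics 20, Springer, 1966.

\bibitem[Kun69]{Kunz}
E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Mal25]{Mallory}
D.~Mallory, \emph{Antiampleness and ampleness of the Frobenius cokernel}, arXiv:2510.03193, 2025.

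\bibitem[MR85]{MR}
V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. (2) \textbf{122} (1985), 27--40.

\end{thebibliography}

\end{document}
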